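\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}

\title{A Short Proof of the Smooth Computational Transition\\ in Tensor PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li proved that tensor PCA of order $p\geq 3$ can be solved in polynomial time at signal-to-noise ratio $\lambda n^{-p/4}$, for every constant $\lambda>0$. We give a short, self-contained proof that covers detection and recovery, for even and odd $p$, without enumerating hypergraphs or walks. We leave two modes of the tensor untouched and contract the others against matrices. The noise is then a sum of independent Gaussian matrices with matrix coefficients, and a classical half-page argument bounds its norm with no logarithmic loss. The proof yields exact recovery in time $n^{O_p(1+\lambda^{-4/(p-2)})}$, and it also covers subexponential running times.
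\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Tensor principal component analysis asks for a hidden direction when the data record noisy interactions among $p$ coordinates at a time. In the standard model, due to Richard and Montanari \cite{RM14}, the observation is
\[
    \bm Y=\kappa\, x_*^{\otimes p}+\bm G\,,
\]
where $x_*$ is uniform on $\{-1,+1\}^n$ and $\bm G$ is a symmetric Gaussian tensor. The detection problem is to tell $\bm Y$ from $\bm G$, and the recovery problem is to estimate $x_*$.

With unlimited computation, both problems can be solved once $\kappa\gg n^{(1-p)/2}$ \cite{RM14}. For $p\geq3$, the known efficient algorithms need $\kappa$ of order at least $n^{-p/4}$; see \cite{HSS15,WAM19,Has20}. It was conjectured in \cite{WAM19,KWB22} that there is no critical constant at this scale: every fixed multiple of $n^{-p/4}$ should be within reach of some polynomial running time. Li \cite{Li25} proved this by counting weighted hypergraphs, and Kothari and Xu \cite{KX26} concurrently proved it by bounding the norms of Kikuchi matrices. The purpose of this paper is to give a simpler proof, of the following stronger form of Li's theorem.

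\begin{thm}\label{thm:main}
Fix an integer $p\geq3$ and a constant $\lambda_0>0$, and let $\kappa=\lambda n^{-p/4}$ with $\lambda\geq\lambda_0$. There are a constant $C=O_p(1+\lambda_0^{-4/(p-2)})$ and two randomized algorithms with input $\bm Y$ and running time $O(n^{C})$, such that the first achieves strong detection and the second achieves exact recovery (and hence weak recovery).
\end{thm}

This contains the main theorem of \cite{Li25} (Theorem~1.1 there). It also contains the quantitative recovery guarantee of that paper, which is overlap $1-\delta$ with probability $1-\delta$, with an exponent that depends on $\delta$. The power $\lambda_0^{-4/(p-2)}$ is the one suggested by the low-degree calculation in \cite{KWB22}.

\subsection{Detection and recovery in tensor PCA}

Let $\Pi$ be the orthogonal projection of $(\Rb^n)^{\otimes p}$ onto the symmetric tensors, that is, the average over the $p!$ permutations of the modes. Call an array \emph{standard Gaussian} if its entries are independent $N(0,1)$ variables. With the normalization of \cite{Li25}, the model is
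\begin{equation}\label{eq:model}
    \bm Y=\lambda n^{-p/4}x_*^{\otimes p}+\bm G\,,\qquad \bm G=\sqrt{p!}\;\Pi\widetilde{\bm G}\,,
\end{equation}
where $\widetilde{\bm G}$ is standard Gaussian and independent of $x_*$. We write $\Pb$ for this model and $\Qb$ for the model $\bm Y=\bm G$. Probabilities include the internal randomness of the algorithms.

\begin{DEF}
A test with output $\mathtt q\in\{0,1\}$ achieves \emph{strong detection} if $\Pb(\mathtt q=0)+\Qb(\mathtt q=1)\to0$.
\end{DEF}

\begin{DEF}
An estimator $\widehat x\in\{-1,+1\}^n$ achieves \emph{weak recovery} if $\Pb(|\langle\widehat x,x_*\rangle|\geq cn)\to1$ for some constant $c>0$. It achieves \emph{exact recovery} if $\Pb(\widehat x\in\{x_*,-x_*\})\to1$.
\end{DEF}

\subsection{Matrix-valued contractions}

View an order-$p$ tensor $T$ as a list of $n\times n$ slices $T_{\cdot\cdot e}$, indexed by $e\in[n]^{p-2}$. An ordinary contraction is a linear combination of the slices. We allow the coefficients to be matrices, and form $\sum_e T_{\cdot\cdot e}\otimes A_e$. The proof consists of three observations about this matrix.
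\begin{itemize}
    \item Each noise slice is a full $n\times n$ Gaussian matrix. For normalized coefficients, this keeps the norm of the noise at $O(\sqrt n)$, even if the $A_e$ have dimension $2^n$.
    \item Dimension can be traded for signal. Letting a matrix unit act on each of $\ell$ tensor factors and summing multiplies the signal by $\ell$, but the normalization only by about $\sqrt\ell$. This gains $\ell^{1/4}$ for each of the $p-2$ contracted indices, which explains the role of $p\geq3$.
    \item The signal has the form $x_*x_*^\top\otimes(\text{a matrix})$. So $x_*$ can be read from the first factor of a top singular vector, with no need for a spectral gap.
\end{itemize}
For odd $p$ one index is left over. We build its coefficients from an independent copy of the data, and we control them with the same noise bound.

\subsection{Connections to earlier proofs}

The proof in \cite{Li25} enumerates a family of $2$-regular hypergraphs, bounds a variance by classifying the overlaps of two such hypergraphs, and approximates the counts by color coding. The other route goes through the Kikuchi matrices of \cite{WAM19}. Matrix concentration inequalities based on free probability handle only the lowest levels of that hierarchy \cite{BCSvH24}. Kothari and Xu \cite{KX26} reach levels up to a small power of $n$ by a charging scheme for closed walks, with separate matrices for even and odd orders, and they obtain recovery through the rounding of \cite{WAM19}. For even orders, Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW26} sharpen the norm bound and extend its range, also working with walks on the Kikuchi graph. Schmidhuber and Hastings \cite{SH26} prove the analogous tradeoff for sparse $k$XOR by a sharp count of closed walks.

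As explained in \cite{BKNPW26}, Kikuchi moves on disjoint slots asymptotically commute, while overlapping moves are asymptotically free. We avoid this mixture by changing the matrix so that all its terms act on one common slot. No walks then have to be classified. We make no claim about the Kikuchi matrix itself.

Most of our ingredients are known. Lemma~\ref{lem:noise} is a real version, with a crude constant, of an inequality of Haagerup and Thorbj\o rnsen \cite{HT99}. We prove it in full, by the pairing argument of \cite{HT99} and Buchholz \cite{Buc01}; see also Pisier \cite{Pis14}. The matrices in \eqref{eq:D} are the one-particle hopping operators behind Hastings' algorithm \cite{Has20}, which are the tensor analogue of Kikuchi moves. Joining two copies of an odd-order tensor along one index is standard, and for $p=3$, $\ell=1$ our matrix is a decoupled version of the one in \cite{HSS15}. Reshaping a singular vector and finishing with a power step go back to \cite{RM14}. Splitting a Gaussian observation into independent copies is also standard; see for instance \cite{BBH18}. To our knowledge, the new points are that lifting only $p-2$ modes already gives the full tradeoff, and that the one inequality then handles both parities.

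\subsection{Notation and paper organization}

We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. For $y\in\Rb^n$ and $e=(i_1,\ldots,i_q)\in[n]^q$, put $y^e=y_{i_1}\cdots y_{i_q}$. The $n\times n$ matrix units are denoted by $E_{ij}$. Throughout, $p$ is fixed, $n$ is sufficiently large, and ``with high probability'' means with probability $1-o(1)$. We condition on $x_*$, and all bounds are uniform in $x_*$.

Section~\ref{sec:results} states the algorithms and their guarantees, and Section~\ref{sec:analysis} proves them. Section~\ref{sec:time} bounds the running time and deduces Theorem~\ref{thm:main}. Two routine Gaussian computations are in Appendix~\ref{sec:app}. The only results we quote are Wick's formula and the tail bound for the norm of a single standard Gaussian matrix.

\section{Main results and discussions}\label{sec:results}

The algorithms have one integer parameter $\ell$. Both $\ell$ and $\lambda$ may depend on $n$. Put
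\begin{equation}\label{eq:parameters}
    u=\frac{x_*}{\sqrt n}\,,\qquad
    \beta=\frac{\lambda n^{p/4}}{\sqrt{3\cdot p!}}\,,\qquad
    \rho=\Big(\frac{\ell}{2n}\Big)^{1/4},\qquad
    \theta=\frac{\beta\rho^{p-2}}{\sqrt n}=\frac{\lambda\,(\ell/2)^{(p-2)/4}}{\sqrt{3\cdot p!}}\,.
\end{equation}
The number $\theta$ will be the signal-to-noise ratio after contraction. We work under the condition
\begin{equation}\label{eq:condition}
    p\geq3\,,\qquad 1\leq\ell\leq n/\log^3n\,,\qquad \theta\geq32\,.
\end{equation}

Both algorithms first turn $\bm Y$ into three independent copies with unsymmetrized noise. Draw independent standard Gaussian tensors $Z,Z',Z''$, and set
\begin{equation}\label{eq:split}
    S=\frac{\bm Y}{\sqrt{3\cdot p!}}-\frac{\Pi(Z+Z'+Z'')}{3}\,,\qquad (T,T',T'')=(S+Z,\,S+Z',\,S+Z'')\,.
\end{equation}

\begin{lemma}\label{lem:split}
Under $\Pb$, the tensors $T,T',T''$ are independent given $x_*$, and each equals $\beta u^{\otimes p}$ plus a standard Gaussian tensor. Under $\Qb$ the same holds with $\beta$ replaced by $0$.
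\end{lemma}

This is a covariance computation, given in Appendix~\ref{sec:app}.

\subsection{The detection statistic and its guarantee}

\begin{DEF}\label{def:family}
A \emph{family} of order $q$ and dimension $d$ is a collection $A=(A_e)_{e\in[n]^q}$ of real $d\times d$ matrices. Define
\[
    \sigma(A)=\max\Big\{\Big\|\sum_eA_eA_e^\top\Big\|,\Big\|\sum_eA_e^\top A_e\Big\|\Big\}^{1/2},\qquad
    A(u)=\sum_eu^eA_e\,,\qquad
    \gamma(A)=\frac{\|A(u)\|}{\sigma(A)}\,,
\]
with $\gamma(0)=0$. We call $\gamma(A)$ the \emph{gain} of $A$. The \emph{product} of two families is given by $(A\otimes B)_{(e,f)}=A_e\otimes B_f$, so orders add and dimensions multiply.
\end{DEF}

Equivalently, $\sigma(A)$ is the larger of the operator norms of the block row and the block column formed from the $A_e$. In particular, $\sigma$ is a norm. Each of the three sums in Definition~\ref{def:family} factors as a Kronecker product when the family is $A\otimes B$. Therefore
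\begin{equation}\label{eq:product}
    \sigma(A\otimes B)\leq\sigma(A)\sigma(B)\,,\quad
    \|(A\otimes B)(u)\|=\|A(u)\|\,\|B(u)\|\,,\quad
    \gamma(A\otimes B)\geq\gamma(A)\gamma(B)\,.
\end{equation}

For a family $A$ of order $p-2$, our statistic is the $nd\times nd$ matrix
\begin{equation}\label{eq:M}
    M=\sum_{e\in[n]^{p-2}}T_{\cdot\cdot e}\otimes A_e\,,\qquad\text{where } T_{\cdot\cdot e}=(T_{i,j,e})_{i,j\in[n]}\,.
\end{equation}

\begin{algo}[Detection]\label{alg:detection}
Form $M$. Output $\mathtt q=1$ if $\|M\|>16\sqrt n\,\sigma(A)$, and $\mathtt q=0$ otherwise.
\end{algo}

The noise in $M$ can be bounded without knowing anything else about $A$.

\begin{lemma}[After \cite{HT99}]\label{lem:noise}
Let $A$ be a deterministic family of dimension $d\leq2^n$, and let the $G_e$ be independent standard Gaussian $n\times n$ matrices. With probability at least $1-n2^{-n}$,
\[
    \Big\|\sum_eG_e\otimes A_e\Big\|\leq8\sqrt n\,\sigma(A)\,.
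\]
\end{lemma}

It remains to choose a family with large gain, without knowing $u$.

\begin{DEF}\label{def:A}
Let $E_{ij}^{(t)}$ act on $(\Rb^n)^{\otimes\ell}$ as $E_{ij}$ on the $t$-th factor and as the identity on the others. Define a family $D$ of order $2$ by
\begin{equation}\label{eq:D}
    D_{ij}=\frac{1}{\sqrt{2n\ell}}\sum_{t=1}^{\ell}E_{ij}^{(t)}\,.
\end{equation}
For even $q$, let $D^{[q]}$ be the product of $q/2$ copies of $D$, where $D^{[0]}$ is the single scalar $1$. If $p$ is even, set $A=D^{[p-2]}$. If $p$ is odd, set $A=B\otimes D^{[p-3]}$, where $B$ is the family of order $1$ given by
\begin{equation}\label{eq:B}
    B_k=\sum_{f\in[n]^{p-1}}T'_{k,f}\,D^{[p-1]}_f\,,\qquad k\in[n]\,.
\end{equation}
\end{DEF}

In both cases $A$ has order $p-2$ and is independent of $(T,T'')$. The families $A$ and $B$ have dimension at most $n^{(p-2)\ell}$, which is below $2^n$ under \eqref{eq:condition}.

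\begin{proposition}\label{prop:gain}
Assume \eqref{eq:condition}. Under $\Pb$, the family in Definition~\ref{def:A} satisfies $\gamma(A)\geq\rho^{p-2}$ with high probability.
\end{proposition}

\begin{thm}\label{thm:detection}
Assume \eqref{eq:condition}. With the family in Definition~\ref{def:A}, Algorithm~\ref{alg:detection} achieves strong detection.
\end{thm}

\subsection{The recovery statistic and its guarantee}

Recovery uses the same matrix under the same condition.

\begin{algo}[Recovery]\label{alg:recovery}
\leavevmode
\begin{enumerate}
    \item Compute a unit top left singular vector $v\in\Rb^n\otimes\Rb^d$ of $M$, and reshape it into an $n\times d$ matrix $V$.
    \item Compute a unit top left singular vector $y\in\Rb^n$ of $V$.
    \item Output $\widehat x$, where $\widehat x(i)$ is the sign of $h_i=\sum_{f\in[n]^{p-1}}T''_{i,f}\,y^f$.
\end{enumerate}
\end{algo}

\begin{thm}\label{thm:recovery}
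Assume \eqref{eq:condition}. With the family in Definition~\ref{def:A}, Algorithm~\ref{alg:recovery} achieves exact recovery.
\end{thm}

\section{Statistical analysis of matrix-valued contractions}\label{sec:analysis}

\subsection{Proof of Lemma~\ref{lem:noise}}

By scaling, assume $\sigma(A)\leq1$. Let $X=\sum_eG_e\otimes A_e$, let $G$ be one standard Gaussian $n\times n$ matrix, and let $m\geq1$. We will show that
\begin{equation}\label{eq:comparison}
    \Eb\Tr(X^\top X)^m\leq d\;\Eb\Tr(G^\top G)^m\,.
\end{equation}

For a pairing $\pi$ of $[2m]$ and a sequence $\bm e=(e_1,\ldots,e_{2m})$, write $\bm e\sim\pi$ if $e_s=e_t$ for every $\{s,t\}\in\pi$. Wick's formula states that $\Eb[g_1\cdots g_{2m}]=\sum_\pi\prod_{\{s,t\}\in\pi}\Eb[g_sg_t]$ for centered jointly Gaussian variables. Two of our matrix entries have covariance $1$ if they have the same label $e$ and the same position, and covariance $0$ otherwise. Expanding the trace thus gives
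\[
    \Eb\Tr\big(G_{e_1}^\top G_{e_2}\cdots G_{e_{2m-1}}^\top G_{e_{2m}}\big)=\sum_{\pi:\,\bm e\sim\pi}N_\pi\,,
\]
where $N_\pi$ is the number of terms of the expansion in which any two factors paired by $\pi$ are read at the same position. We only use that $N_\pi$ is nonnegative and does not depend on $\bm e$. Taking all labels equal shows that $\sum_\pi N_\pi=\Eb\Tr(G^\top G)^m$. Moreover,
\[
    \Eb\Tr(X^\top X)^m=\sum_\pi N_\pi\Tr A_\pi\,,\qquad\text{where } A_\pi=\sum_{\bm e\sim\pi}A_{e_1}^\top A_{e_2}\cdots A_{e_{2m-1}}^\top A_{e_{2m}}\,.
\]
So \eqref{eq:comparison} follows once we show that $\|A_\pi\|\leq1$.

Put $A_{t,e}=A_e^\top$ for odd $t$ and $A_{t,e}=A_e$ for even $t$. Let $\mathcal R$ be a Euclidean space with an orthonormal basis $(\delta_e)$ indexed by the labels, and fix a unit vector $z\in\mathcal R$. We work on $\Rb^d\otimes\mathcal R^{\otimes m}$, with one copy of $\mathcal R$ for each pair of $\pi$. For a pair $\{s,t\}$ with $s<t$, define
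\[
    F_s=\sum_eA_{s,e}\otimes z\delta_e^\top\,,\qquad F_t=\sum_eA_{t,e}\otimes\delta_ez^\top\,,
\]
acting on $\Rb^d$ and the copy of $\mathcal R$ for this pair, and as the identity on the other copies. Both have norm at most $1$, because
\[
    F_sF_s^\top=\Big(\sum_eA_{s,e}A_{s,e}^\top\Big)\otimes zz^\top\,,\qquad
    F_t^\top F_t=\Big(\sum_eA_{t,e}^\top A_{t,e}\Big)\otimes zz^\top\,.
\]
In the expansion of $F_1F_2\cdots F_{2m}$, the copy of $\mathcal R$ for $\{s,t\}$ carries $(z\delta_{e_s}^\top)(\delta_{e_t}z^\top)=\mathbf 1_{\{e_s=e_t\}}zz^\top$. Hence $F_1F_2\cdots F_{2m}=A_\pi\otimes(zz^\top)^{\otimes m}$, and $\|A_\pi\|\leq1$.

Now take $m=n$. By \eqref{eq:comparison} and the standard bound $\Eb\|G\|^{2n}\leq(4\sqrt n)^{2n}$ (Lemma~\ref{lem:one-matrix}), we have $\Eb\|X\|^{2n}\leq dn(4\sqrt n)^{2n}$. By Markov's inequality, $\|X\|>8\sqrt n$ has probability at most $dn4^{-n}\leq n2^{-n}$. \qed

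\subsection{Proof of Proposition~\ref{prop:gain}}

We start with $D$. The operator $\sum_{i,j}E_{ij}^{(s)}E_{ji}^{(t)}$ equals $nI$ if $s=t$. If $s\neq t$, it swaps the factors $s$ and $t$, so it has norm $1$. Since $D_{ij}^\top=D_{ji}$ and $\ell\leq n$,
\[
    \sigma(D)^2=\Big\|\sum_{i,j}D_{ij}D_{ji}\Big\|\leq\frac{n\ell+\ell(\ell-1)}{2n\ell}\leq1\,.
\]
Next, $\sqrt{2n\ell}\,D(u)=\sum_t(uu^\top)^{(t)}$ is a sum of $\ell$ orthogonal projections that all fix $u^{\otimes\ell}$. Thus $\|D(u)\|=\ell/\sqrt{2n\ell}=\rho^2$. Also $\langle u^{\otimes\ell},D_{ij}u^{\otimes\ell}\rangle=\rho^2u_iu_j$. Taking products, for every even $q$ and with $w=u^{\otimes\ell q/2}$ we get
\begin{equation}\label{eq:even}
    \sigma(D^{[q]})\leq1\,,\qquad\|D^{[q]}(u)\|=\rho^q\,,\qquad\langle w,D^{[q]}_fw\rangle=\rho^qu^f\quad\text{for } f\in[n]^q\,.
\end{equation}
In particular $\gamma(D^{[q]})\geq\rho^q$, which proves the proposition for even $p$.

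Let $p$ be odd. By \eqref{eq:product}, it suffices to show that $\gamma(B)\geq\rho$ with high probability. Write $T'=\beta u^{\otimes p}+W'$. We use \eqref{eq:even} with $q=p-1$, together with the identity $\beta\rho^{p-1}=\theta\rho\sqrt n$. Since $\langle W',u^{\otimes p}\rangle$ is $N(0,1)$ and $\beta\geq\sqrt n$, with high probability
\begin{equation}\label{eq:B-signal}
    \|B(u)\|\geq\langle w,B(u)w\rangle=\rho^{p-1}\big(\beta+\langle W',u^{\otimes p}\rangle\big)\geq\tfrac12\theta\rho\sqrt n\,.
\end{equation}
To bound $\sigma(B)$, split $B$ into two families:
\[
    B_k=\beta u_kD^{[p-1]}(u)+\sum_fW'_{k,f}D^{[p-1]}_f\,.
\]
The first has $\sigma=\beta\rho^{p-1}$, because $\|u\|=1$. The block column and block row of the second are $\sum_fg_f\otimes D_f^{[p-1]}$ and $\sum_fg_f^\top\otimes D_f^{[p-1]}$, where the $g_f=(W'_{k,f})_{k\in[n]}$ are independent standard Gaussian vectors. Each of these two matrices has the law of a submatrix of $\sum_fG_f\otimes D_f^{[p-1]}$. By Lemma~\ref{lem:noise}, both have norm at most $8\sqrt n$ with high probability, and then $\sigma(B)\leq(\theta\rho+8)\sqrt n$. Together with \eqref{eq:B-signal}, this gives
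\[
    \gamma(B)\geq\frac{\theta\rho}{2(\theta\rho+8)}=\frac{\rho}{2\rho+16/\theta}\geq\rho\,,
\]
since $\theta\geq32$ and $\rho\leq1/4$ for large $n$. \qed

\subsection{Proof of Theorem~\ref{thm:detection}}

Write $T=\beta u^{\otimes p}+W$, with $\beta$ replaced by $0$ under $\Qb$. Then
\begin{equation}\label{eq:decomposition}
    M=\beta\,uu^\top\otimes A(u)+X\,,\qquad X=\sum_eW_{\cdot\cdot e}\otimes A_e\,.
\end{equation}
Since $W$ is independent of $A$, Lemma~\ref{lem:noise} applies conditionally on $A$. So under either model, $\|X\|\leq8\sqrt n\,\sigma(A)$ with high probability. Under $\Qb$ we have $M=X$, and the test outputs $0$ on this event. Under $\Pb$, Proposition~\ref{prop:gain} shows that with high probability $\sigma(A)>0$ and
\begin{equation}\label{eq:separation}
    \|M\|\geq\beta\rho^{p-2}\sigma(A)-\|X\|\geq(\theta-8)\sqrt n\,\sigma(A)\geq24\sqrt n\,\sigma(A)\geq3\|X\|\,.
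\end{equation}
The test then outputs $1$. \qed

\subsection{Proof of Theorem~\ref{thm:recovery}}\label{subsec:recovery-proof}

A unit top left singular vector $a$ of a matrix $K\neq0$ equals $Kb/\|K\|$ for some unit vector $b$. Hence
\begin{equation}\label{eq:singular}
    \|Ra\|\leq\|RK\|/\|K\|\qquad\text{for every matrix } R\,.
\end{equation}
Let $P=I-uu^\top$, and work on the event \eqref{eq:separation}. By \eqref{eq:decomposition} we have $(P\otimes I)M=(P\otimes I)X$, so \eqref{eq:singular} gives
\[
    \|PV\|_F=\|(P\otimes I)v\|\leq\|X\|/\|M\|\leq\tfrac13\,.
\]
As $\|V\|_F=1$, it follows that $\|V\|\geq\|V^\top u\|=\|V-PV\|_F\geq\frac23$. Applying \eqref{eq:singular} to $V$ gives $\|Py\|\leq\frac12$, and in particular $|\langle u,y\rangle|\geq\frac12$.

The unit vector $y$ is independent of $T''$. Given $y$, each $h_i$ is therefore Gaussian with variance $1$ and mean $\mu\,x_*(i)$, where $\mu=\beta\langle u,y\rangle^{p-1}/\sqrt n$. When $|\langle u,y\rangle|\geq\frac12$, \eqref{eq:parameters} and \eqref{eq:condition} give
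\[
    |\mu|\geq2^{1-p}\,\theta\rho^{-(p-2)}\geq2^{1-p}\rho^{-1}\geq2^{1-p}(\log n)^{3/4}\,.
\]
By a union bound, $\widehat x=\operatorname{sign}(\mu)\,x_*$ except with probability at most $ne^{-\mu^2/2}=o(1)$. \qed

\section{Computing the statistics}\label{sec:time}

We count arithmetic operations on real numbers, and we allow square roots and $N(0,1)$ samples at unit cost.

\begin{proposition}\label{prop:time}
Algorithms~\ref{alg:detection} and~\ref{alg:recovery} can be implemented in time $n^{O(p\ell)}$, with the guarantees of Theorems~\ref{thm:detection} and~\ref{thm:recovery}.
\end{proposition}

\begin{proof}
Every array above has $n^{O(p\ell)}$ entries, and $A$ and $M$ are computed directly from their definitions. What remains is to compute a bounded number of operator norms and top singular vectors, and for these the power method is accurate enough.

Indeed, let $K\neq0$ have $N\geq2$ columns, and put $H=K^\top K$ and $k=\lceil100\log N\rceil$. The power mean inequality gives $\Tr H^{2k+1}/\Tr H^{2k}\geq N^{-1/(2k)}\|H\|$. The two traces are the sums of $\|Kb\|^2$ and of $\|b\|^2$ over the columns $b$ of $H^k$. So the nonzero column that maximizes $\|Kb\|/\|b\|$ makes this ratio at least $0.99\|K\|$. Use the ratio as the norm and $Kb/\|Kb\|$ as the singular vector. The test is unaffected, since $8/0.99<16<0.99\cdot24$. The right side of \eqref{eq:singular} is divided by $0.99$, so in Section~\ref{subsec:recovery-proof} we get $\|PV\|_F\leq0.34$ and $\|Py\|\leq0.53$. This still gives $|\langle u,y\rangle|\geq\frac12$.
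\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The constant
\[
    \ell=\Big\lceil2\big(32\sqrt{3\cdot p!}\,/\lambda_0\big)^{4/(p-2)}\Big\rceil
\]
satisfies \eqref{eq:condition} for all $\lambda\geq\lambda_0$ and all large $n$. Apply Theorems~\ref{thm:detection} and~\ref{thm:recovery} and Proposition~\ref{prop:time}.
\end{proof}

The same three statements allow $\ell$ to grow. For every $1\leq\ell\leq n/\log^3n$, they give strong detection and exact recovery in time $n^{O(p\ell)}$ whenever $\kappa\geq C_p\,n^{-p/4}\ell^{-(p-2)/4}$, where $C_p=32\cdot2^{(p-2)/4}\sqrt{3\cdot p!}$.

\appendix

\section{Preliminary facts about Gaussian arrays}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $J$ be the $3\times3$ all-ones matrix. Then $Q=\frac13J\otimes\Pi$ is an orthogonal projection on triples of tensors. By \eqref{eq:model} and \eqref{eq:split}, each of $T,T',T''$ has the stated mean, and the centered triple is
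\[
    \tfrac{1}{\sqrt3}\big(\Pi\widetilde{\bm G},\Pi\widetilde{\bm G},\Pi\widetilde{\bm G}\big)+(I-Q)(Z,Z',Z'')\,.
\]
The two terms are independent centered Gaussian vectors with covariances $Q$ and $I-Q$. Their sum is therefore standard Gaussian.
\end{proof}

\begin{lemma}\label{lem:one-matrix}
A standard Gaussian $n\times n$ matrix $G$ satisfies $\Eb\|G\|^{2n}\leq(4\sqrt n)^{2n}$.
\end{lemma}

\begin{proof}
For $t\geq0$, the event $\|G\|>2\sqrt n+t$ has probability at most $e^{-t^2/2}$ \cite[Theorem~II.13]{DS01}. Integrating this tail, $\xi=\max\{\|G\|-2\sqrt n,0\}$ satisfies $\Eb\xi^{2n}\leq2^nn!\leq(2n)^n$. By Minkowski's inequality, $(\Eb\|G\|^{2n})^{1/(2n)}\leq2\sqrt n+\sqrt{2n}\leq4\sqrt n$.
\end{proof}

\end{document}
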